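\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\div{\operatorname{div}}
\def\L{\mathcal L}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the fractional diffusion limit in the upper half-space
with diffusive boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesbron, Mellet and Puel showed that a linear Boltzmann equation with
heavy-tailed equilibrium, posed in a half-space with diffusive reflection at the
wall, leads at small Knudsen number to a fractional diffusion equation with a
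nonlocal Neumann condition. We give a short and elementary proof of their
theorem. The usual corrector is multiplied by a weight which replaces the
equilibrium with its exact power tail, and the resulting error is absorbed by the
entropy dissipation. The argument needs no kernel asymptotics, no fractional
Sobolev space and no Hardy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the limit $\eps\to0$ of a linear Boltzmann equation in the
half-space $\Omega=\{x=(x',x_N)\in\RR^N\,;\,x_N>0\}$, $N\geq1$, whose outward
normal is $n=-e_N$:
\begin{equation}\label{eq:kin}
\left\{
\begin{aligned}
&\eps^{2s}\pa_t f^\eps+\eps v\cdot\na_x f^\eps=\nu_0(\rho^\eps F-f^\eps)
  &&\mbox{in }\RR_+\times\Omega\times\RR^N,\\
&f^\eps(0,x,v)=f_{in}(x,v) &&\mbox{in }\Omega\times\RR^N,\\
&f^\eps(t,x,v)=\alpha_0F(v)\int_{u_N<0}f^\eps(t,x,u)\,|u_N|\d u
  &&\mbox{for }x_N=0,\ v_N>0.
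\end{aligned}
\right.
\end{equation}
Here $\rho^\eps=\int f^\eps\d v$ is the density and $\nu_0>0$ is the collision
frequency. The equilibrium $F\geq0$ satisfies, for some $\gamma>0$ and
$s\in(1/2,1)$,
\begin{equation}\label{eq:F}
\left\{
\begin{aligned}
&F\in L^\infty(\RR^N),\qquad \int_{\RR^N}F\d v=1,\qquad F(-v)=F(v),\\
&|F(v)-m(v)|\leq \frac{C}{|v|^{N+4s}}\quad\mbox{for }|v|\geq1,
\qquad\mbox{where } m(v):=\frac{\gamma}{|v|^{N+2s}}.
\end{aligned}
\right.
\end{equation}
The last line of \eqref{eq:kin} is the \textbf{diffusive reflection condition},
normalized by $\alpha_0\int_{v_N>0}v_NF\d v=1$.

In the whole space, the density converges to a solution of the fractional heat
equation. This was proved by Mellet, Mischler and Mouhot \cite{MMM} with the
Fourier--Laplace transform, then by Mellet \cite{Mellet} with modified test
functions, and by Ben Abdallah, Mellet and Puel \cite{BMP} with a Hilbert
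expansion. In a domain, the limiting operator depends on what the wall does to
the particles: see \cite{AS} for absorption and \cite{Cesbron} for specular
reflection. For \eqref{eq:kin}, Cesbron, Mellet and Puel \cite{CMP} found the
limiting problem
\[
\pa_t\rho=\div D^{2s-1}[\rho]\ \mbox{ in }\Omega,\qquad
D^{2s-1}[\rho]\cdot n=0\ \mbox{ on }\pa\Omega,
\]
with the fractional gradient
\begin{equation}\label{eq:D}
D^{2s-1}[\psi](x)=\gamma\nu_0^{1-2s}\,\Gamma(2s-1)
\int_\Omega (y-x)\cdot\na\psi(y)\,\frac{y-x}{|y-x|^{N+2s}}\d y .
\end{equation}

Their proof solves an auxiliary transport equation exactly, and then shows that
the nonlocal operators built from its solution converge. This takes expansions of
two kernels derived from $F$, velocity splittings at suitable powers of $\eps$, a
fractional Hardy inequality applied separately for $s<3/4$ and $s\geq3/4$, and a
rate of decay for a boundary corrector. Cesbron \cite{Cesbron} gave a second
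proof of the same theorem, which extends to Maxwell boundary conditions and also
goes through the convergence of such operators. The limit has since been obtained
in a bounded interval, with uniqueness, in \cite{CMP2}, and in bounded strongly
convex domains by B\'ethencourt and Fournier \cite{BF}, who use excursion theory.

Our aim is to prove the theorem of \cite{CMP} without any of the four steps just
listed. The only operator that we will meet is a truncation of the limiting one.

\subsection{Main result and outline of the paper}

We write $\|\cdot\|_F$ and $\|\cdot\|_{F^{-1}}$ for the norms of the spaces
$L^2_F$ and $L^2_{F^{-1}}$ of square integrable functions on $\Omega\times\RR^N$
with weights $F(v)$ and $1/F(v)$. We fix $f_{in}\in L^2_{F^{-1}}$ and set
$\rho_{in}=\int f_{in}\d v$.

\begin{definition}\label{def:weak}
A function $\phi(t,x,v)$ is admissible if it vanishes for large $t$, if $\phi$,
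$\pa_t\phi$ and $v\cdot\na_x\phi$ belong to $L^2(\RR_+;L^2_F)$, and if
\begin{equation}\label{eq:dualBC}
\phi(t,x,v)=\alpha_0\int_{u_N>0}\phi(t,x,u)\,u_NF(u)\d u
\qquad\mbox{for }x_N=0,\ v_N<0.
\end{equation}
A function $f^\eps\in L^2_{loc}([0,\infty);L^2_{F^{-1}})$ is a weak solution of
\eqref{eq:kin} if, for all admissible $\phi$,
\begin{multline}\label{eq:weak}
\iiint\Big[f^\eps\big(\pa_t\phi+\eps^{1-2s}v\cdot\na_x\phi\big)
+\nu_0\eps^{-2s}(\rho^\eps F-f^\eps)\phi\Big]\d v\d x\d t\\
+\iint f_{in}\,\phi(0)\d v\d x=0.
\end{multline}
\end{definition}

Every weak solution in the sense of \cite{CMP} is one in this sense. As in that
paper, we consider solutions which obey the entropy inequality
\begin{equation}\label{eq:energy}
\|f^\eps(t)\|^2_{F^{-1}}
+\eps^{-2s}\int_0^t\|f^\eps-\rho^\eps F\|^2_{F^{-1}}\d t'
\leq\|f_{in}\|^2_{F^{-1}},\qquad t\geq0.
\end{equation}
The integral \eqref{eq:D} converges absolutely for
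$\psi\in C_c^\infty(\overline\Omega)$. Proposition~\ref{prop:D} below shows that
$D^{2s-1}$ extends by continuity to $H^2(\Omega)$, and that $D^{2s-1}[\psi]$ then
has a trace on $\pa\Omega$.

\begin{theorem}[Cesbron, Mellet and Puel \cite{CMP}]\label{thm:main}
Assume \eqref{eq:F} with $s\in(1/2,1)$, and let $f^\eps$ be weak solutions of
\eqref{eq:kin} satisfying \eqref{eq:energy}. Along a subsequence, $f^\eps$
converges weak-$\star$ in $L^\infty(0,\infty;L^2_{F^{-1}})$ to a function
$\rho(t,x)F(v)$ with the following property. Let
$\psi\in W^{1,\infty}(0,\infty;H^2(\Omega))$ be such that
\begin{equation}\label{eq:psi}
\div D^{2s-1}[\psi]\in L^2(\RR_+\times\Omega),\qquad
D^{2s-1}[\psi]\cdot n=0\ \mbox{ on }\pa\Omega .
\end{equation}
Then, for almost every $T>0$,
\begin{equation}\label{eq:limitT}
\int_0^T\!\!\int_\Omega\rho\,\big(\pa_t\psi+\div D^{2s-1}[\psi]\big)\d x\d t
+\int_\Omega\rho_{in}\psi(0)\d x=\int_\Omega\rho(T)\psi(T)\d x .
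\end{equation}
In particular, for test functions vanishing at $t=\infty$, in the sense that
$\|\psi(t)\|_{L^2}\to0$,
\begin{equation}\label{eq:limit}
\int_0^\infty\!\!\int_\Omega\rho\,\big(\pa_t\psi+\div D^{2s-1}[\psi]\big)\d x\d t
+\int_\Omega\rho_{in}\psi(0)\d x=0 .
\end{equation}
\end{theorem}

A few comments on this statement are in order.
\begin{enumerate}
\item The conclusion in \cite{CMP} is \eqref{eq:limit}, with the decay of the
test function in time left implicit. Without decay, the bound
$\rho\in L^\infty(0,\infty;L^2)$ gives no meaning to the time integral, which we
read as the limit of $\int_0^T$. The proof in \cite{CMP} takes
$\psi\in L^2(\RR_+\times\Omega)$, and this implies $\|\psi(t)\|_{L^2}\to0$
because $\psi$ is Lipschitz in time. Identity \eqref{eq:limitT} requires no
decay.
\item The equilibrium is radial in \cite{CMP,Cesbron}. We only use that it is
even.
\item As in \cite{CMP}, it is not claimed that \eqref{eq:limit} determines $\rho$
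uniquely.
\end{enumerate}

\noindent\textbf{Outline of the paper.} The method is explained in
Section~\ref{sec:idea}. Section~\ref{sec:pre} contains the a priori bounds and
the facts that we need about $D^{2s-1}$, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. No result of the papers cited above is used.

\subsection{Idea of the proof}\label{sec:idea}

Take $\nu_0=1$ and put $g^\eps=f^\eps-\rho^\eps F$. Since $\int g^\eps\d v=0$,
for any function $\psi(t,x)$ in $L^2$ we can rewrite \eqref{eq:weak} as
\begin{multline}\label{eq:key}
\iiint f^\eps\pa_t\phi+\iint f_{in}\phi(0)
+\iint\rho^\eps\Big(\eps^{1-2s}\int v\cdot\na_x\phi\,F\d v\Big)\\
=-\eps^{-2s}\iiint g^\eps\,\big[\eps v\cdot\na_x\phi-(\phi-\psi)\big].
\end{multline}
The method of \cite{Mellet} makes the last bracket vanish, by choosing
$\phi=\psi+q(t,x,\eps v)$ with a corrector $q$ that solves a transport equation.
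But $g^\eps=O(\eps^s)$ by \eqref{eq:energy}, so a bracket of size $o(\eps^s)$ is
harmless. We use this freedom to multiply $q$ by a weight $\theta(v)$, equal to
$m/F$ for fast particles and to $0$ for slow ones. The bracket is then $O(\eps)$,
and every velocity moment of the corrector is taken against the homogeneous
function $m$ instead of $F$. After the substitution $w=\eps v$, these moments are
exactly the integrals which define $D^{2s-1}[\psi]$ and its divergence, with a
small ball removed.

Condition \eqref{eq:dualBC} says that the corrector carries no flux through the
wall. By \eqref{eq:psi}, the only defect is the flux of the slow particles that
were discarded. At the wall, only the incoming ones contribute. Their
trajectories never meet the wall again, so their flux is as regular as $\na\psi$,
and we simply hand it over to particles with $|w|\simeq1$.

The corrector stopped at the wall, the reading of \eqref{eq:dualBC} as a flux
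condition, the use of a second corrector in product form, and the separation of
the singular term in Proposition~\ref{prop:L} all come from \cite{CMP}. Absorbing
mean-free errors by the dissipation is a classical device in diffusion limits.
The simplification comes from the weight $\theta$ and from our choice of the
second corrector, which we have not seen used before.

\section{Preliminary results}\label{sec:pre}

\subsection{Consequences of the entropy inequality}\label{sec:apriori}

Replacing $(t,\eps)$ by $(\nu_0^{1-2s}t,\eps/\nu_0)$ turns $\nu_0$ into $1$, both
in \eqref{eq:kin} and in the limiting equation. We therefore assume $\nu_0=1$
from now on. Inequality \eqref{eq:energy} and Cauchy--Schwarz give a constant
$M$, independent of $\eps$, such that
\begin{equation}\label{eq:apriori}
\|\rho^\eps(t)\|_{L^2}\leq\|f^\eps(t)\|_{F^{-1}}\leq M,\qquad
\int_0^\infty\|g^\eps\|_{F^{-1}}^2\d t\leq M^2\eps^{2s}.
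\end{equation}
Along a subsequence, which we fix, $f^\eps$ and $\rho^\eps$ converge weak-$\star$
in $L^\infty(0,\infty;L^2_{F^{-1}})$ and $L^\infty(0,\infty;L^2(\Omega))$. If
$\rho$ is the limit of $\rho^\eps$, then $f^\eps$ has limit $\rho F$, because
$g^\eps\to0$.

\subsection{Properties of the limiting operators}

Let $X$ be the space of functions $u$ such that $x_N\mapsto u(\cdot,x_N)$ is
bounded and continuous from $[0,\infty)$ to $L^2(\RR^{N-1})$, with the supremum
norm (for $N=1$, read $L^2(\RR^0)=\RR$). Its elements have traces on $\pa\Omega$.
We use two standard facts about $u\in H^1(\Omega)$, namely the trace and
translation inequalities
\begin{equation}\label{eq:H1}
\|u\|_X\leq\|u\|_{H^1},\qquad
\|u(\cdot+y)-u\|_{L^2(\Omega\cap(\Omega-y))}\leq\min(2,|y|)\,\|u\|_{H^1}.
\end{equation}
The integrals in $w$ will converge because $1<2s<2$, that is,
\begin{equation}\label{eq:omega}
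\int_{\RR^N}\omega(w)\,m(w)\d w<\infty,\qquad\mbox{where }
\omega(w):=\min(|w|,|w|^2).
\end{equation}

The ray $z\mapsto x+zw$ leaves $\Omega$ at time $\tau=x_N/|w_N|$ if $w_N<0$. We
put $\tau=\infty$ if $w_N\geq0$. For $\psi\in H^2(\Omega)$, define the corrector
\begin{equation}\label{eq:q}
q(x,w)=\int_0^\tau e^{-z}\,w\cdot\na\psi(x+zw)\d z .
\end{equation}
An integration by parts in $z$ (for smooth $\psi$, then by density) gives
\begin{equation}\label{eq:q2}
q(x,w)=\int_0^\tau e^{-z}\psi(x+zw)\d z+e^{-\tau}\psi(x+\tau w)-\psi(x),
\end{equation}
where the middle term is absent if $\tau=\infty$.

\begin{lemma}\label{lem:q}
Let $\psi\in H^2(\Omega)$ and $w\in\RR^N$. Then $q=q(\cdot,w)$ belongs to
$L^2(\Omega)\cap X$, and:
\begin{enumerate}[(i)]
\item $w\cdot\na_xq=q-w\cdot\na\psi$ in $\Omega$, and $q=0$ on $\pa\Omega$ if
$w_N<0$;
\item $\|q\|_{L^2}^2\leq C\omega(w)\|\psi\|_{H^2}^2$ and
$|w|\,\|q\|_X\leq C\omega(w)\|\psi\|_{H^2}$;
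\item $\|q\|_{H^1}\leq C|w|\,\|\psi\|_{H^2}$ if $w_N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in L^2(\RR^N)$ be the extension of $w\cdot\na\psi$ by zero. Then
$q=\int_0^\infty e^{-z}k(\cdot+zw)\d z$, so that $w\cdot\na_xq=q-k$ in the sense
of distributions. Moreover $\tau=0$ when $x_N=0$ and $w_N<0$. This proves (i).

Since $\na\psi\in X^N$ and $\tau$ is a continuous function of $x_N$ alone,
\eqref{eq:q} and dominated convergence show that $q\in X$. Minkowski's inequality
in \eqref{eq:q} bounds $q$ by $C|w|\|\psi\|_{H^2}$ in $L^2$ and in $X$, and also
in $H^1$ when $\tau\equiv\infty$. This gives (iii), and (ii) for $|w|\leq1$. For
$|w|>1$ we use \eqref{eq:q2} instead, which yields
\[
\|q\|_X\leq2\|\psi\|_X,\qquad
\|q\|_{L^2}\leq2\|\psi\|_{L^2}+|w_N|^{1/2}\|\psi\|_X .
\]
Indeed, if $w_N<0$ then $\psi(x+\tau w)$ is, for each fixed $x_N$, a translate of
the trace of $\psi$, and $\int_0^\infty e^{-2\tau}\d x_N=|w_N|/2$.
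\end{proof}

We next introduce the truncated moments of $q$:
\[
D_\delta[\psi]=\int_{|w|>\delta}w\,q(\cdot,w)\,m\d w\quad(\delta\geq0),\qquad
\L_\delta[\psi]=\int_{|w|>\delta}q(\cdot,w)\,m\d w\quad(\delta>0).
\]
By Lemma~\ref{lem:q}(ii) and \eqref{eq:omega}, these integrals converge
absolutely in $X^N$ and in $L^2(\Omega)$ respectively.

\begin{proposition}\label{prop:D}
The operator $D_0$ is bounded from $H^2(\Omega)$ to $X^N$, and
$D_\delta[\psi]\to D_0[\psi]$ in $X^N$ as $\delta\to0$. It is given by
\eqref{eq:D} whenever that integral converges absolutely. Thus $D^{2s-1}=D_0$ on
$H^2(\Omega)$.
\end{proposition}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:q}(ii) and \eqref{eq:omega}. For
the third, insert \eqref{eq:q} and substitute $w=(y-x)/z$:
\[
D_0[\psi](x)=\gamma\int_0^\infty e^{-z}z^{2s-2}\d z
\int_\Omega(y-x)\cdot\na\psi(y)\,\frac{y-x}{|y-x|^{N+2s}}\d y.\qedhere
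\]
\end{proof}

\begin{proposition}\label{prop:L}
Let $\psi\in L^2(0,T;H^2(\Omega))$ satisfy
$\div D^{2s-1}[\psi]\in L^2((0,T)\times\Omega)$. Then
$\L_\delta[\psi]\to\div D^{2s-1}[\psi]$ strongly in $L^2((0,T)\times\Omega)$ as
$\delta\to0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:q}(i) and $\int_{|w|>\delta}w\,m\d w=0$ give
$\L_\delta[\psi]=\div D_\delta[\psi]$. By Proposition~\ref{prop:D}, the
convergence therefore holds in the sense of distributions. Now write
\[
q=(1-e^{-\tau})\,w\cdot\na\psi(x)+r,\qquad
r=\int_0^\tau e^{-z}\,w\cdot\big[\na\psi(x+zw)-\na\psi(x)\big]\d z .
\]
As $m$ is radial and $\tau$ does not depend on $w'$, integration in $w$ gives
\[
\L_\delta[\psi]=\int_{|w|>\delta}r\,m\d w+a_\delta(x_N)\,\pa_{x_N}\psi,\qquad
a_\delta(x_N)=\int_{|w|>\delta,\;w_N<0}|w_N|\,e^{-\tau}m\d w .
\]
By \eqref{eq:H1}, $\|r(\cdot,w)\|_{L^2(\Omega)}\leq C\omega(w)\|\psi\|_{H^2}$, so
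the first term converges in $L^2((0,T)\times\Omega)$. The functions
$a_\delta\geq0$ increase to $a_0$ as $\delta\downarrow0$, and $a_0$ is locally
bounded on $(0,\infty)$ because $e^{-\tau}\leq\min(1,|w|/x_N)$. Identifying the
limit in the sense of distributions, we find
\[
\div D^{2s-1}[\psi]=\int_{\RR^N}r\,m\d w+a_0\,\pa_{x_N}\psi .
\]
The hypothesis thus says that $a_0\,\pa_{x_N}\psi\in L^2((0,T)\times\Omega)$.
Hence $a_\delta\,\pa_{x_N}\psi\to a_0\,\pa_{x_N}\psi$ in that space, by dominated
convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Construction of the test functions}

By \eqref{eq:F}, there is $R\geq1$ such that $F\geq m/2$ for $|v|>R$. We set
\[
\theta(v)=\frac{m(v)}{F(v)}\ \mbox{ if }|v|>R,\qquad
\theta(v)=0\ \mbox{ otherwise},\qquad\delta=R\eps,
\]
and we take $\eps$ so small that $\delta<1$. The weight $\theta$ is even, with
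$0\leq\theta\leq2$ and $|1-\theta|\leq C|v|^{-2s}$ for $|v|>R$. Since $6s>2$,
\begin{equation}\label{eq:theta1}
\int_{\RR^N}|v|^2(1-\theta)^2F\d v<\infty,\qquad
\int_{\RR^N}v\,(1-\theta)F\d v=0 .
\end{equation}
The homogeneity of $m$ gives, for any function $\Phi$ for which the right hand
sides make sense,
\begin{align}
\int_{\RR^N}\theta(v)\Phi(\eps v)F\d v&=\eps^{2s}\int_{|w|>\delta}\Phi\,m\d w,
\label{eq:theta2}\\
\int_{\RR^N}|\theta(v)\Phi(\eps v)|^2F\d v&\leq2\eps^{2s}\int_{\RR^N}|\Phi|^2m\d w.
\label{eq:theta3}
\end{align}

Given $\psi\in H^2(\Omega)$, the normal flux of the slow incoming particles is
\[
E(x)=\int_{|w|<\delta,\;w_N>0}w_N\,q(x,w)\,m\d w .
\]
Lemma~\ref{lem:q}(iii) implies
\begin{equation}\label{eq:E}
\|E\|_{H^1}\leq C\|\psi\|_{H^2}\int_{|w|<\delta}|w|^2m\d w
\leq C\eps^{2-2s}\|\psi\|_{H^2}.
\end{equation}
Let $\chi$ be the multiple of the indicator function of $\{1<|w|<2,\ w_N>0\}$ for
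which $\int w\,\chi\,m\d w=e_N$. Our test function is
\begin{equation}\label{eq:phi}
\phi^\eps(x,v)=\psi(x)+\theta(v)\big[q(x,\eps v)+E(x)\chi(\eps v)\big].
\end{equation}

\begin{proposition}\label{prop:test}
For all $\psi\in H^2(\Omega)$, with $C$ independent of $\eps$ and $\psi$,
\begin{gather}
\|\phi^\eps-\psi\|_F\leq C\eps^s\|\psi\|_{H^2},\label{eq:a}\\
\|\eps v\cdot\na_x\phi^\eps-(\phi^\eps-\psi)\|_F\leq C\eps\|\psi\|_{H^2},
\label{eq:b}\\
\eps^{1-2s}\int_{\RR^N}v\cdot\na_x\phi^\eps\,F\d v=\L_\delta[\psi]+\pa_{x_N}E.
\label{eq:c}
\end{gather}
If $D^{2s-1}[\psi]\cdot n=0$ on $\pa\Omega$, then $\phi^\eps$ satisfies
\eqref{eq:dualBC}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:q}(ii), \eqref{eq:omega} and \eqref{eq:E} give
$\iint|q+E\chi|^2m\d w\d x\leq C\|\psi\|^2_{H^2}$, so \eqref{eq:a} follows from
\eqref{eq:theta3}.

Next, evaluate $q$ and $\chi$ at $w=\eps v$. By Lemma~\ref{lem:q}(i),
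\begin{equation}\label{eq:transport}
\eps v\cdot\na_x\phi^\eps
=(1-\theta)\,\eps v\cdot\na\psi+\theta\,\big[q+\chi\,w\cdot\na E\big].
\end{equation}
Integrating against $\eps^{-2s}F$ and using \eqref{eq:theta1} and
\eqref{eq:theta2}, we get \eqref{eq:c}. Subtracting $\phi^\eps-\psi$ from
\eqref{eq:transport} leaves
\[
(1-\theta)\,\eps v\cdot\na\psi+\theta\chi\,\big[w\cdot\na E-E\big].
\]
In $L^2_F$, the first term is at most $C\eps\|\psi\|_{H^2}$ by \eqref{eq:theta1}.
The second is at most $C\eps^s\|E\|_{H^1}\leq C\eps^{2-s}\|\psi\|_{H^2}$ by
\eqref{eq:theta3} and \eqref{eq:E}. This proves \eqref{eq:b}.

Finally, let $x_N=0$. For $w_N<0$ both $q$ and $\chi$ vanish, so
$\phi^\eps=\psi$ for $v_N<0$. On the incoming side, \eqref{eq:theta2} and the
definition of $E$ give
\begin{align*}
\eps^{1-2s}\int_{v_N>0}(\phi^\eps-\psi)\,v_NF\d v
&=\int_{|w|>\delta,\;w_N>0}w_N\,q\,m\d w+E\\
&=\int_{\RR^N}w_N\,q\,m\d w=-D^{2s-1}[\psi]\cdot n .
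\end{align*}
When this is zero, both sides of \eqref{eq:dualBC} are equal to $\psi(x)$.
\end{proof}

\subsection{Derivation of the asymptotic equation}

Let $\psi\in W^{1,\infty}(0,\infty;H^2(\Omega))$ satisfy \eqref{eq:psi}, and
suppose first that $\psi$ vanishes for large $t$. Define $\phi^\eps$ by
\eqref{eq:phi}, with $t$ as a parameter. The map $\psi\mapsto\phi^\eps$ is linear
and commutes with $\pa_t$, so \eqref{eq:a} also holds for the time derivatives.
By Proposition~\ref{prop:test}, $\phi^\eps$ is admissible, and we insert it in
\eqref{eq:key}. In view of \eqref{eq:apriori} and the Cauchy--Schwarz inequality:
\begin{itemize}
\item replacing $\phi^\eps$ by $\psi$ in the first two terms costs $O(\eps^s)$,
by \eqref{eq:a};
\item the third term equals $\iint\rho^\eps\L_\delta[\psi]+O(\eps^{2-2s})$, by
\eqref{eq:c} and \eqref{eq:E};
\item the right hand side is $O(\eps^{-2s}\cdot\eps^s\cdot\eps)$, by
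\eqref{eq:b}.
\end{itemize}
Altogether,
\[
\int_0^\infty\!\!\int_\Omega\rho^\eps\big(\pa_t\psi+\L_{R\eps}[\psi]\big)\d x\d t
+\int_\Omega\rho_{in}\psi(0)\d x=O(\eps^{1-s}).
\]
Now $\rho^\eps$ converges weakly to $\rho$, and $\L_{R\eps}[\psi]$ converges
strongly to $\div D^{2s-1}[\psi]$ by Proposition~\ref{prop:L}. Letting $\eps\to0$
gives \eqref{eq:limit} for such $\psi$.

For a general $\psi$, we apply this to $\eta(t)\psi$ with
$\eta\in C_c^1([0,\infty))$. It shows that $t\mapsto\int_\Omega\rho\psi\d x$ has
weak derivative $\int_\Omega\rho\,(\pa_t\psi+\div D^{2s-1}[\psi])\d x$ and
initial value $\int_\Omega\rho_{in}\psi(0)\d x$, which is \eqref{eq:limitT}. The
right hand side of \eqref{eq:limitT} is bounded by $M\|\psi(T)\|_{L^2}$, and
\eqref{eq:limit} follows as $T\to\infty$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
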